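\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{defn}[thm]{Definition}

\newcommand{\otp}{\mathrm{otp}}
\newcommand{\restrict}{\upharpoonright}
\newcommand{\NS}{{\sf NS}_{\omega_1}}
\newcommand{\PFA}{{\sf PFA}}
\newcommand{\CFB}{{\sf CFB}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}

\title{Defining the nonstationary ideal under {\sf PFA}\\ by pressing down}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof, using no semi-proper forcing and no auxiliary measurable cardinals, of the theorem of Hoffelner, Larson, Schindler and Wu that, given a supercompact cardinal, a proper forcing makes $\PFA$ true and the nonstationary ideal on $\omega_1$ $\Pi_1$-definable in a parameter from $H_{\aleph_2}$.
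\end{abstract}

\section{Introduction}

The nonstationarity of a subset of $\omega_1$ has a witness in $H_{\aleph_2}$, namely a club avoiding it. To say that the ideal $\NS$ is $\Pi_1$-definable is to say that stationarity has such witnesses too. Hoffelner, Larson, Schindler and Wu showed in \cite{HLSW1} that this is compatible with the Bounded Proper Forcing Axiom. They also showed that it fails, for all parameters from $H_{\aleph_2}$, under Woodin's axiom $(*)$, and under Bounded Martin's Maximum if there is a Woodin cardinal. In \cite{HLSW2} they settled the case of the full Proper Forcing Axiom. The purpose of this note is to give a simpler proof of their result.

\begin{thm}[\cite{HLSW2}]\label{main}
Assume that there is a supercompact cardinal. Then some proper partial order forces that $\PFA$ holds and that $\NS$ has a $\Pi_1$ definition over $H_{\aleph_2}$ with a parameter from $H_{\aleph_2}$.
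\end{thm}

We obtain this as part of Theorem \ref{detail}, which also shows that Canonical Function Bounding fails in our model, as it does in that of \cite{HLSW2}.

The plan is as follows. Let $\delta$ be supercompact. The parameter is a generic function $g\colon\omega_1\to\omega_1$, and we \emph{color} a countable set $X\subseteq\delta$ by its $g(X\cap\omega_1)$-th element. This splits $[\delta]^\omega$ into $\delta$ stationary color classes. During Baumgartner's iteration for $\PFA$ we write down each stationary subset of $\omega_1$ by making suitable color classes nonstationary. The danger is that a set, once written down, might later lose its stationarity. But the coloring is regressive, so every stationary subset of $\omega_1$ is stationary on a single color. We keep it stationary by never touching that color again.

The outline is taken from \cite{HLSW2}: a generic function as parameter, certification steps interleaved with the $\PFA$ iteration, certificates which constrain ordertypes along a continuous chain, and properness obtained by prescribing values of $g$ above a generic condition. In that paper each certification uses a new measurable cardinal, and is semi-proper by an end-extension lemma for elementary submodels. Stationary sets are preserved by appeal to the theory of revised countable support, and generic conditions come from a special iteration lemma and a bookkeeping designed for it. Here the pressing down argument, together with the basic countable support iteration theorem relativized to a stationary set, replaces all of this, and there is no bookkeeping.

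Coding by destroying selected stationary sets is a familiar device. It rests on the forcing of \cite{BHK}, and was applied to nonstationary ideals in \cite{FWZ,HLSW1}. It is folklore that a generic function agrees with each canonical function on a stationary set, which is essentially Lemma \ref{generic}(1). Asper\'o \cite{Aspero} used the guessing of canonical functions to code a wellorder of $H_{\aleph_2}$ in a model of $\PFA^{++}$.

\section{A coding by colors}

Fix a supercompact cardinal $\delta$. We write $[\lambda]^\omega$ for the set of countable subsets of $\lambda$. A \emph{filtration} of an ordinal $\lambda$ is a continuous $\subseteq$-increasing sequence $\langle a_i:i<\omega_1\rangle$ of countable sets with union $\lambda$. Its range is a club in $[\lambda]^\omega$.

Given $E\subseteq[\delta]^\omega$, a forcing $\bbP$ is \emph{$E$-proper} if, for all sufficiently large regular $\theta$ and all countable $N\prec H_\theta$ with $\bbP,E\in N$ and $N\cap\delta\in E$, every condition in $\bbP\cap N$ has an $(N,\bbP)$-generic extension. As usual it is enough to check this for club many $N$, so $E$-properness implies $E'$-properness for $E'\subseteq E$. Proper forcings are $E$-proper for every $E$. If $E$ is stationary and $\bbP$ is $E$-proper, then by the usual arguments $\bbP$ keeps $E$ stationary and has the \emph{covering property}: each countable set of ordinals in the extension is contained in a countable set of the ground model. In particular $\bbP$ preserves $\omega_1$.

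Let $\bbC$ be the set of functions from countable ordinals into $\omega_1$, ordered by extension, and let $g\colon\omega_1\to\omega_1$ be $\bbC$-generic over $V$. The definitions below apply in $V[g]$ and in its $\omega_1$-preserving extensions.

\begin{defn}
Let $X$ be a countable set of ordinals. If $X\cap\omega_1$ is an ordinal and some $\gamma\in X$ satisfies
\[\otp(X\cap\gamma)=g(X\cap\omega_1),\]
then the \emph{color} $c(X)$ of $X$ is this $\gamma$. Otherwise $c(X)=0$. For $\gamma<\delta$, let $E_\gamma=\{X\in[\delta]^\omega:c(X)=\gamma\}$.
\end{defn}

The color of $X$ depends only on $X$ and $g$, so $E_\gamma$ can only grow when it is reinterpreted in a larger model. Note also that, for $\lambda\geq\omega_1$,
\begin{equation}\label{cut}
c(X\cap\lambda)=\begin{cases}c(X)&\text{if }c(X)<\lambda,\\ 0&\text{otherwise.}\end{cases}
\end{equation}

The genericity of $g$ is used only in the following lemma.

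\begin{lemma}\label{generic}\leavevmode
\begin{enumerate}
\item In $V[g]$, the set $E_\gamma$ is stationary for every $\gamma<\delta$.
\item If $\dot\bbP$ is a $\bbC$-name for an $E_0$-proper forcing, then $\bbC*\dot\bbP$ is proper.
\end{enumerate}
\end{lemma}

\begin{proof}
In $V$, let $\theta$ be large and regular, and let $N\prec H_\theta$ be countable with $\delta\in N$. Let $p\in\bbC\cap N$ and $\gamma\in N\cap\delta$. The union of an $N$-generic descending sequence below $p$ is a function with domain $\nu=N\cap\omega_1$. Extend it to a condition $q$ by setting $q(\nu)=\otp(N\cap\gamma)$. Then $q$ is $(N,\bbC)$-generic and forces that
\[N[g]\cap\delta=N\cap\delta\in E_\gamma.\]

For (1), given $p$, $\gamma$ and a name $\dot F$ for a function from $[\delta]^{<\omega}$ to $\delta$, take $N$ containing all three. Then $q$ forces that $N\cap\delta$ is a member of $E_\gamma$ closed under $\dot F$.

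For (2), given $N$ containing $\dot\bbP$ and a condition $(p,\dot r)$, take $\gamma=0$. Then $q$ forces that $\dot r$ has an $(N[g],\dot\bbP)$-generic extension $\dot s$, and $(q,\dot s)$ is an $(N,\bbC*\dot\bbP)$-generic extension of $(p,\dot r)$.
\end{proof}

For the next two lemmas we work in any $\omega_1$-preserving extension of $V[g]$ in which $E_0$ is stationary.

\begin{lemma}\label{press}
For every stationary $S\subseteq\omega_1$ there is a $\gamma<\delta$ such that $\{X\in E_\gamma:X\cap\omega_1\in S\}$ is stationary.
\end{lemma}

\begin{proof}
The set of $X\in[\delta]^\omega$ with $0\in X$ and $X\cap\omega_1\in S$ is stationary, and $c(X)\in X$ for each such $X$. By the pressing down lemma \cite[Theorem 8.24]{Jech}, $c$ is constant on a stationary subset.
\end{proof}

We write $\gamma(S)$ for the least such $\gamma$ in the model at hand.

Given $\lambda\in[\omega_1,\delta)$ and $K\subseteq\lambda\setminus\{0\}$, let $Q(K,\lambda)$ be the usual forcing to shoot a club through
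\[B=\{a\in[\lambda]^\omega:c(a)\notin K\}.\]
Its conditions are the continuous $\subseteq$-increasing sequences $\langle a_i:i\leq\zeta\rangle$ of members of $B$, with $\zeta<\omega_1$, ordered by end-extension.

\begin{lemma}\label{shoot}
The forcing $Q(K,\lambda)$ is $E_\gamma$-proper for every $\gamma\in\delta\setminus K$. It adds a filtration of $\lambda$ no term of which has its color in $K$.
\end{lemma}

\begin{proof}
By (\ref{cut}), if $X\in E_\gamma$ and $\gamma\notin K$ then $X\cap\lambda\in B$. Taking $\gamma=0$ we see that $B$ is cofinal in $[\lambda]^\omega$. So for each $x<\lambda$ the conditions whose last term contains $x$ are dense.

Let $N\prec H_\theta$ be countable and contain the forcing, with $N\cap\delta\in E_\gamma$ and $\gamma\notin K$. The union of an $N$-generic strictly descending sequence, starting from any given condition in $N$, is a chain of limit length whose terms have union $N\cap\lambda$. As $N\cap\lambda\in B$, we may put this set on top, obtaining an $(N,Q(K,\lambda))$-generic condition.

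In particular the forcing is $E_0$-proper and preserves $\omega_1$. The generic chain covers $\lambda$, so it has length $\omega_1$.
\end{proof}

We think of the colors $\omega_1\cdot\beta+\alpha$, for $\alpha<\omega_1$, as forming the $\beta$-th block. A certificate for a set $S$ is a filtration which avoids the colors in some block that correspond to the complement of $S$.

\begin{defn}\label{cert}
A set $S\subseteq\omega_1$ is \emph{certified} if there are ordinals $\beta$ and $\lambda\geq\omega_1\cdot(\beta+1)$ and a filtration $\langle a_i:i<\omega_1\rangle$ of $\lambda$ such that, for all $i,\alpha<\omega_1$,
\[c(a_i)=\omega_1\cdot\beta+\alpha\ \Rightarrow\ \alpha\in S.\]
\end{defn}

All such witnesses belong to $H_{\aleph_2}$. Ordertypes and ordinal arithmetic are $\Delta_1$ there, and $\omega_1$ is the domain of $g$. So being certified is $\Sigma_1$ over $H_{\aleph_2}$ in the parameter $g$.

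\section{The forcing iteration}

We need two standard facts about a countable support iteration $\langle\bbP_\eta,\dot\bbQ_\xi:\eta\leq\rho,\ \xi<\rho\rangle$.

\begin{fact}[Shelah {\cite[Chapters III and V]{Shelah}}]\label{iterate}
If $E\subseteq[\delta]^\omega$ is stationary and each $\dot\bbQ_\xi$ is forced to be $E$-proper, then $\bbP_\rho$ is $E$-proper.
\end{fact}

The textbook proof for proper forcing \cite[Lemma 31.17]{Jech} proves this as it stands. That proof fixes a model $N$ and uses the properness of $\bbQ_\xi$ only for $N[G_\xi]$, where $G_\xi$ contains an $(N,\bbP_\xi)$-generic condition. In that situation $N[G_\xi]\cap\delta=N\cap\delta$.

\begin{fact}[see \cite{Baumgartner}]\label{tail}
If $\xi<\rho$ and $\bbP_\xi$ has the covering property, then in the extension by $\bbP_\xi$ the quotient $\bbP_\rho/G_\xi$ is forcing equivalent to the countable support iteration of the remaining iterands.
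\end{fact}

Let $W=V[g]$. Since $|\bbC|<\delta$, the cardinal $\delta$ is supercompact in $W$. So by \cite{Laver} there is in $W$ a function $R\colon\delta\to W_\delta$ such that for every set $x$ and cardinal $\mu$ there is an elementary $j\colon W\to M$ with critical point $\delta$, $j(\delta)>\mu$, ${}^\mu M\subseteq M$ and $j(R)(\delta)=x$.

Working in $W$, we define a countable support iteration $\langle\bbP_\eta,\dot\bbQ_\xi:\eta\leq\delta,\ \xi<\delta\rangle$, along with $\bbP_\xi$-names for the sets $K_\xi$ of colors to be destroyed at stage $\xi$. Inductively, $\bbP_\xi\in W_\delta$ for $\xi<\delta$, and every iterand is forced to be $E_0$-proper. By Lemma \ref{generic}(1) and Fact \ref{iterate}, each $\bbP_\eta$ is then $E_0$-proper, so Lemmas \ref{press} and \ref{shoot} apply at every stage.

\begin{enumerate}
\item Suppose that $\xi$ is $0$ or a limit ordinal. Let $\dot\bbQ_\xi$ be $R(\xi)$ if this is a $\bbP_\xi$-name for a proper forcing, and trivial otherwise. Let $K_\xi=\emptyset$.

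\item Suppose that $\xi$ is a successor. Choose a cardinal $\lambda_\xi<\delta$, above $\omega_1$ and all previously chosen $\lambda_\eta$, such that $\bbP_\xi$ forces
\begin{equation}\label{bound}
2^{\aleph_1}\leq\lambda_\xi\quad\text{and}\quad\gamma(S)<\lambda_\xi\text{ for all stationary }S\subseteq\omega_1.
\end{equation}
This is possible because $\delta$ is inaccessible and $|\bbP_\xi|<\delta$. Let $I_\xi$ be the interval $[\lambda_\xi,\lambda_\xi^+)$ of $W$. In the extension by $\bbP_\xi$, list all the stationary subsets of $\omega_1$, allowing repetitions, as $\langle S_\beta:\beta\in I_\xi\rangle$, and let
\[K_\xi=\{\omega_1\cdot\beta+\alpha:\beta\in I_\xi,\ \alpha\in\omega_1\setminus S_\beta\},\qquad \bbQ_\xi=Q(K_\xi,\lambda_\xi^+).\]
\end{enumerate}
The intervals $I_\xi$ are pairwise disjoint, and $K_\xi\subseteq I_\xi$. In particular $0\notin K_\xi$, so $\bbQ_\xi$ is $E_0$-proper by Lemma \ref{shoot}, as required.

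Let $G\subseteq\bbP_\delta$ be generic over $W$, and let $G_\xi$ be its restriction to $\bbP_\xi$. As usual $\bbP_\delta$ has the $\delta$-chain condition \cite[Theorem 16.30]{Jech}. Hence $\delta$ remains a regular cardinal, and each subset of $\omega_1$ in $W[G]$ belongs to some $W[G_\xi]$ with $\xi<\delta$. Put $S_\beta=\omega_1$ for those $\beta<\delta$ which lie in no $I_\xi$. The set of all destroyed colors is then
\[K=\bigcup_{\xi<\delta}K_\xi=\{\omega_1\cdot\beta+\alpha:\beta<\delta,\ \alpha\in\omega_1\setminus S_\beta\}.\]

\begin{lemma}\label{preserve}
Let $\xi,\gamma<\delta$, and suppose that $\gamma\notin K_\eta$ for all $\eta\geq\xi$. If $E\in W[G_\xi]$ is a stationary subset of $E_\gamma$ there, then $E$ is stationary in $W[G]$.
\end{lemma}

\begin{proof}
Take $p\in G$ forcing that $\gamma\notin\dot K_\eta$ for all $\eta\geq\xi$. For each such $\eta$, already $p\restrict\eta$ forces that $\gamma\notin\dot K_\eta$, and so, by Lemma \ref{shoot}, that $\dot\bbQ_\eta$ is $E_\gamma$-proper. By Fact \ref{tail}, in $W[G_\xi]$ the part of $\bbP_\delta/G_\xi$ below $p$ is therefore equivalent to a countable support iteration of $E$-proper forcings, namely of the $\dot\bbQ_\eta$ below $p(\eta)$. By Fact \ref{iterate} it is $E$-proper, so it keeps $E$ stationary.
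\end{proof}

\begin{thm}\label{detail}
The forcing $\bbC*\dot\bbP_\delta$ is proper, and the following hold in $W[G]$.
\begin{enumerate}
\item For every $\gamma\in\delta\setminus K$, the set $E_\gamma$ is stationary.
\item For every $\beta<\delta$, the set $S_\beta$ is stationary.
\item A subset of $\omega_1$ is stationary if and only if it is certified. Hence $\NS$ is $\Pi_1$-definable over $H_{\aleph_2}$ in the parameter $g$.
\item $\PFA$.
\item Canonical Function Bounding fails. Indeed, there are no $\gamma\in[\omega_1,\omega_2)$ and bijection $b\colon\omega_1\to\gamma$ such that $g(\nu)<\otp(b[\nu])$ for club many $\nu$.
\end{enumerate}
\end{thm}

\begin{proof}
Properness is Lemma \ref{generic}(2). Part (1) follows from Lemma \ref{generic}(1) and the case $\xi=0$ of Lemma \ref{preserve}.

For (2) we may assume that $\beta\in I_\xi$ for some $\xi$. In $W[G_\xi]$ let $\gamma=\gamma(S_\beta)$, so that
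\[E=\{X\in E_\gamma:X\cap\omega_1\in S_\beta\}\]
is stationary there. By the choice of $\lambda_\xi$ we have $\gamma<\lambda_\xi$, while all colors destroyed at stages $\eta\geq\xi$ are at least $\lambda_\xi$. By Lemma \ref{preserve}, $E$ is stationary in $W[G]$, and hence so is $S_\beta$.

For (3), suppose first that $S$ is stationary. Pick a successor $\xi$ with $S\in W[G_\xi]$. Then $S$ is stationary in $W[G_\xi]$, so $S=S_\beta$ for some $\beta\in I_\xi$. The filtration added by $\bbQ_\xi$ avoids the colors in $K_\xi$, so it certifies $S$.

Conversely, suppose that $\beta$, $\lambda$ and $\langle a_i:i<\omega_1\rangle$ certify $S$. As $|\lambda|=\aleph_1$, we have $\lambda<\delta$. By (2) it is enough to show that $S_\beta\subseteq S$. Let $\alpha\in S_\beta$ and $\gamma=\omega_1\cdot\beta+\alpha$. Then $\gamma\notin K$, so $E_\gamma$ is stationary by (1). For club many $X\in[\delta]^\omega$ the set $X\cap\lambda$ is one of the $a_i$, so there are $X\in E_\gamma$ and $i$ with $X\cap\lambda=a_i$. Since $\gamma<\lambda$, equation (\ref{cut}) gives $c(a_i)=\gamma$. Thus $\alpha\in S$.

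Part (4) is Baumgartner's argument \cite[Theorem 31.21]{Jech}, which is unaffected by the successor stages. Let $\bbQ\in W[G]$ be a proper forcing whose underlying set is an ordinal, and let $\langle D_\alpha:\alpha<\omega_1\rangle$ be a sequence of dense subsets of $\bbQ$. Choose a name $\dot\bbQ$ for $\bbQ$ which every condition forces to be proper. Take $j\colon W\to M$ as above with $j(R)(\delta)=\dot\bbQ$, and with $\mu$ so large that $j\restrict\bbQ\in M$ and that $M$ agrees that $\dot\bbQ$ names a proper forcing. Then $j(\bbP_\delta)$ begins with $\bbP_\delta*\dot\bbQ$. Let $G^*\subseteq j(\bbP_\delta)$ be generic over $W$ and begin with $G*H$, where $H\subseteq\bbQ$. Conditions in $\bbP_\delta$ have bounded support, so $j[G]\subseteq G^*$ and $j$ extends to an elementary embedding $j\colon W[G]\to M[G^*]$. The set $j[H]$ belongs to $M[G^*]$, and it generates a filter on $j(\bbQ)$ meeting each term of
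\[j(\langle D_\alpha:\alpha<\omega_1\rangle)=\langle j(D_\alpha):\alpha<\omega_1\rangle.\]
By elementarity, $W[G]$ contains a filter on $\bbQ$ meeting every $D_\alpha$.

For (5), let $b\colon\omega_1\to\gamma$ be a bijection and let $C\subseteq\omega_1$ be a club. Pick $\alpha\in S_\gamma$ and let $\gamma'=\omega_1\cdot\gamma+\alpha$, so that $\gamma\leq\gamma'<\delta$ and $\gamma'\notin K$. By (1) there is an $X\in E_{\gamma'}$ such that $\nu=X\cap\omega_1$ is in $C$ and $X\cap\gamma=b[\nu]$. Then $\otp(b[\nu])\leq\otp(X\cap\gamma')=g(\nu)$.
\end{proof}

The model in fact satisfies $\PFA^{++}$. By part (2), for successor $\xi$ every stationary subset of $\omega_1$ in $W[G_\xi]$ is stationary in $W[G]$. Applying this in $M$ at stage $\delta+1$, we see that the stationary subsets of $\omega_1$ in $M[G*H]$ remain stationary in $M[G^*]$. So the filter found in part (4) can also be taken to interpret $\aleph_1$ given names for stationary subsets of $\omega_1$ as stationary sets.

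\end{document}
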